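\documentclass[a4paper,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\def\str#1{\mathbf{#1}}
\def\K{\mathcal K}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Bl}{Bl}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Ramsey witnesses of bounded tower height for classes of finite structures with functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evans, Hubi\v cka and Ne\v set\v ril proved that the ordered members of any free amalgamation class with relations and set-valued functions form a Ramsey class. We show that, when substructures with $k$ vertices are coloured, the size of the Ramsey witness can be bounded by a tower of height $k+3$, uniformly in the language and the class. For classes closed under erasing function values, such as partial Steiner systems, we lower the height to $k+1$ and prove that this is optimal. Thus functions can cost one exponential more than Ramsey's theorem does.
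\end{abstract}

\section{Introduction}
In this paper we ask how large Ramsey witnesses have to be for structures which carry functions of arbitrary arity. We give an upper bound for all free amalgamation classes, a better upper bound for a wide family of them, and a lower bound which matches the latter.

Our setting is that of Evans, Hubi\v cka and Ne\v set\v ril~\cite{EHN}. A \emph{language} $L$ consists of relation and function symbols of positive arities. In an \emph{$L$-structure} $\str A$ with vertex set $A$, a function $F$ assigns to each tuple of the appropriate length a subset of $A$, possibly empty. A \emph{substructure} is a set of vertices closed under all functions, with the induced relations and functions. The smallest substructure containing a set $P$ is denoted by $\cl_{\str A}(P)$.

Call a tuple \emph{active} if it belongs to a relation or some function has a non-empty value on it. A structure is the \emph{free amalgam} of its substructures $\str D_1$ and $\str D_2$ if they cover it and every active tuple lies in one of them. A \emph{free amalgamation class} is a class of finite structures closed under isomorphisms, substructures and free amalgams.

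\subsection{Ramsey classes}
For a class $\K$, let $\vec\K$ consist of the members of $\K$ with arbitrary linear orders on their vertices. We write $\str C\longrightarrow(\str B)^{\str A}_r$ if every $r$-colouring of the copies of $\str A$ in $\str C$ is constant on the copies inside some copy of $\str B$. Such a $\str C$ is a \emph{Ramsey witness}. Our starting point is the following extension of the Ne\v set\v ril--R\"odl Theorem~\cite{NR}.

\begin{thm}[Evans--Hubi\v cka--Ne\v set\v ril~\cite{EHN}]\label{thm:EHN}
Let $\K$ be a free amalgamation class. For all $\str A,\str B\in\vec\K$ and $r\ge2$ there is $\str C\in\vec\K$ with $\str C\longrightarrow(\str B)^{\str A}_r$.
\end{thm}

The proof in~\cite{EHN} uses the partite construction, and so does the theorem from~\cite{HN} on which it builds; see also the survey~\cite{HK}. The Hales--Jewett Theorem is applied once for each copy of $\str A$ in an earlier Ramsey witness, and no tower of bounded height results. Good bounds are known for edge colourings of graphs and hypergraphs, both for induced Ramsey numbers~\cite{CDLRS,ACDFM} and for Folkman numbers~\cite{RRS,BS}. These come from random hosts, which do not respect a closure operation. We know of no earlier bound of bounded height for Theorem~\ref{thm:EHN} in the presence of non-unary functions.

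Put $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$. Let $R_k(n;r)$ be the least $R$ such that every $r$-colouring of the $k$-subsets of an $R$-set has a homogeneous $n$-set. For fixed $k,r\ge2$ one has $R_k(n;r)\le\tw_k(O(n))$, and for $r\ge4$ also $R_k(n;r)\ge\tw_k(\Omega(n))$; see~\cite[Section~4.7]{GRS}. We prove:

\begin{thm}\label{thm:main}
For every $k\ge1$ there is a constant $c$ with the following property. Let $\K$ be a free amalgamation class in any language, let $\str A,\str B\in\vec\K$ have $k$ and $n>k$ vertices, let $r\ge2$ and put $R=R_k(n;r)$. Then there is $\str C\in\vec\K$ such that
$$\str C\longrightarrow(\str B)^{\str A}_r\qquad\text{and}\qquad |C|\le\tw_4\bigl(R^{cn^{k+3}}\bigr).$$
\end{thm}

The proof uses neither Theorem~\ref{thm:EHN} nor the Hales--Jewett Theorem.

\subsection{The optimal height}
Let $\mathcal T$ be a family of substructures of $\str B$. The \emph{thinning} of $\str B$ to $\mathcal T$ has vertex set $\bigcup\mathcal T$ and the relations induced by $\str B$. Its functions agree with those of $\str B$ on tuples lying in one member of $\mathcal T$, and are empty elsewhere. All the classes treated as applications in~\cite{EHN} are closed under thinning (see Section~\ref{sec:applications}).

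\begin{thm}\label{thm:thin}
If the class $\K$ in Theorem~\ref{thm:main} is closed under thinning, then $\str C$ can be chosen with $\log_2|C|\le R^{cn^{k+3}}$.
\end{thm}

The remaining exponential cannot be removed.

\begin{thm}\label{thm:lower}
For all $n>k\ge2$ there are a free amalgamation class $\K$ closed under thinning and $\str A,\str B\in\vec\K$ with $k$ and $n$ vertices such that every $\str C\in\vec\K$ with $\str C\longrightarrow(\str B)^{\str A}_r$ satisfies
$$\log_2|C|\ \ge\ \frac{R_k\bigl(\lceil n/(2k-1)\rceil;r\bigr)-n}{k+1}.$$
\end{thm}

\begin{corollary}
Fix $k\ge3$ and $r\ge4$. Over free amalgamation classes closed under thinning, the worst-case size of a smallest Ramsey witness is $\tw_{k+1}(\Theta(n))$. Over all free amalgamation classes it is at most $\tw_{k+3}(O(n))$. For $k=2$ the same holds with $n^{O(1)}$ in place of $O(n)$ in the upper bounds.
\end{corollary}

We have not been able to decide whether height $k+1$ suffices for every free amalgamation class.

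\subsection{Further background and notation}
We put $[N]=\{0,\ldots,N-1\}$. Logarithms, entropy $H$ and mutual information $I$ are binary. A structure is \emph{irreducible} if it is not the free amalgam of two proper substructures. Here the order is always ignored. By induction, a finite structure belongs to a free amalgamation class as soon as all its irreducible substructures do.

\begin{lem}\label{lem:marks}
Suppose that each vertex $v$ of a structure carries a set $y_v$ of marks, and that $y_v\subseteq\bigcup_{u\in t}y_u$ whenever $v\in F(t)$. Then any two marks occurring in an irreducible substructure $\str E$ occur on a common vertex or on a common active tuple.
\end{lem}
\begin{proof}
The vertices of $\str E$ which lack one of the two marks form a proper substructure, and likewise for the other mark. If the conclusion fails, then $\str E$ is the free amalgam of these two substructures.
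\end{proof}

The following theorem will be applied only to structures of size bounded in terms of $k$.

\begin{thm}[Herwig--Lascar~{\cite[Theorem~3.2]{HL}}]\label{thm:HL}
Let $\str D$ and $\str F$ be finite structures in a finite relational language. Suppose that there is $\str M\supseteq\str D$ such that $\str F$ has no homomorphism to $\str M$ and every partial automorphism of $\str D$ extends to an automorphism of $\str M$. Then there is a finite such $\str M$.
\end{thm}

Several ideas below are borrowed. Sections~\ref{sec:local} and~\ref{sec:constant} condition on samples, as in proofs of the Aldous--Hoover Theorem~\cite{Austin}; see~\cite{CT} and~\cite{DTV} for relative and finite versions of that theorem. The number of samples is controlled by an entropy increment, as in~\cite{Tao}. The count behind~\eqref{eq:count} is familiar from simultaneous communication complexity~\cite{BGKL}. Our three gadgets adapt the parity bits of~\cite{HKN}, the relations for pieces of a forbidden structure (see~\cite{HN}), and the valuations of Hodkinson and Otto~\cite{HO}. Section~\ref{sec:lower} uses heavy and light edges in the sense of~\cite{ST}.

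\section{Colourings of random products are local}\label{sec:local}
Let $\Pi$, $V$ and $\mathcal J$ be finite sets of \emph{coordinates}, \emph{variables} and \emph{observers}. Each $\alpha\in V\cup\mathcal J$ has a \emph{support} $I_\alpha\subseteq\Pi$. Each variable $w$ has a finite non-empty range $\Omega_w$, and $\Omega=\prod_w\Omega_w$. Put
$$V(I)=\{w\in V:I_w\subseteq I\},\qquad \Y=\{V(I):I\subseteq I_\alpha\text{ for some }\alpha\}.$$
A \emph{table} $\tau$ consists of maps $\tau_w:[N]^{I_w}\to\Omega_w$ for $w\in V$. A \emph{colouring} $f$ consists of maps $f_j:[N]^{I_j}\to[r]$ for $j\in\mathcal J$. We regard both as functions on $[N]^\Pi$. A \emph{local colouring} $g$ consists of maps $g_j:\Omega\to[r]$, where $g_j$ depends only on the variables in $V(I_j)$.

\begin{lem}\label{lem:local}
Let $a,d\ge1$ and $Q\ge2$ be integers. Suppose that supports have at most $a$ elements, that chains in $\Y$ have at most $d$ members, and that $d$, $|V|+|\mathcal J|$, $|\Y|$, $\log r$ and all $\log|\Omega_w|$ are at most $Q$. Put $N=Q^{(17a)^d}$ and let a colouring $f^\tau$ be given for every table $\tau$. Call a pair $(\omega,g)$ \emph{realised} if $\tau(z)=\omega$ and $f^\tau(z)=g(\omega)$ for some $\tau$ and $z\in[N]^\Pi$.

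Then there is a random local colouring $g$ such that, for an independent uniform $\omega\in\Omega$, the pair $(\omega,g)$ is realised with probability at least $1-1/Q$.
\end{lem}
\begin{proof}
Choose $\tau$ uniformly, and apply to $(\tau,f^\tau)$ an independent uniform permutation of $[N]$ in each coordinate. This gives random \emph{entries} indexed by pairs $(\alpha,y)$ with $y\in[N]^{I_\alpha}$. Their joint distribution is invariant under such permutations, and the entries of the variables are independent and uniform. The \emph{sight} of $(\alpha,y)$ is $V(\{p\in I_\alpha:y_p=0\})\in\Y$. The \emph{height} $h(Y)\in[d]$ of $Y\in\Y$ is the largest size of a chain strictly below $Y$. Only the least member $V(\emptyset)$ has height $0$.

Put $\delta=1/(3Q^3)$ and $S_{d-1}=1$, and define downwards
$$b_t=Q^2(dS_t)^a,\qquad m_t=b_t/\delta,\qquad S_{t-1}=m_t^2.$$
If $dS_t\le Q^e$ with $e\ge1$, then $m_t\le Q^{8ae}$ and $dS_{t-1}\le Q^{17ae}$. Hence $dS_0+m_0\le N$. Given integers $1\le\ell_t\le S_t$, put $s_t=\ell_t+\cdots+\ell_{d-1}$. Let $\Lambda_Y$ be the family of entries with sight $Y$ and all coordinates below $s_{h(Y)}$. The entries with all coordinates below $s_t$ carry at most $b_t$ bits in total.

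\medskip\noindent\textit{Step 1: Counting.}
Fix $Y$ of positive height, so that $P=\bigcup_{w\in Y}I_w$ is non-empty. Let $m\le m_0$ and $\Phi=\{s_0,\ldots,s_0+m-2\}$. For $x\in(\Phi\cup\{0\})^P$ and a family $E$ of entries, let $E^x$ be its image under the transpositions $(0\ x_p)$ in the coordinates $p\in P$. Put $E^*=(E^x)_x$.

Let $E,G,M$ be families of entries with coordinates below $s_0$. Suppose that $G$ carries at most $b$ bits and that none of its entries has a sight containing $Y$. For each entry of $G$ some coordinate in $P$ is absent or non-zero, so the entry has at most $m^{|P|-1}$ images. Thus
$$m^{|P|}H(E\mid G,M)\ \ge\ H(E^*\mid G^*,M^*)\ \ge\ H(E^*\mid M^*)-m^{|P|-1}b.$$
Moreover $H(E^*\mid M^*)\ge\sum_xH(E^x\mid M^*,(E^{x'})_{x'\ne x})$, and the summands are equal by symmetry. Therefore
\begin{equation}\label{eq:count}
H(E\mid G,M)\ \ge\ H\bigl(E\mid M^*,(E^x)_{x\ne0}\bigr)-b/m.
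\end{equation}

Let $\omega_Y$ consist of the entries $(w,0)$ with $w\in V$ and $V(I_w)=Y$. Let $\Lambda_{<Y}$ consist of all $\Lambda_{Y'}$ with $Y'\subsetneq Y$. The variables occurring in $\omega_Y$ have support $P$, so the families $\omega_Y^x$ are independent. Taking $E=\omega_Y$, $G=\Lambda_{<Y}$, $M=\emptyset$ and $m=m_0$ in~\eqref{eq:count} gives
\begin{equation}\label{eq:uniform}
I(\omega_Y;\Lambda_{<Y})\le\delta.
\end{equation}

\medskip\noindent\textit{Step 2: Choice of the $\ell_t$.}
Let $h(Y)=t\ge1$. Let $M_t$ consist of all $\Lambda_{Y'}$ with $h(Y')<t$, and $G_Y$ of all $\Lambda_{Y'}$ with $h(Y')\ge t$ and $Y'\not\supseteq Y$. Put $\varphi(\ell)=H(\Lambda_Y\mid M_t)$, and let $\ell'$ arise from $\ell$ by adding $m_t-1$ to $\ell_{t-1}$.

Apply~\eqref{eq:count} to $\Lambda_Y$, $G_Y$, $M_t$ and $m=m_t$. Every entry in the condition on the right has a sight of some height $u<t$ and has its coordinates in $[s_u]\cup\Phi$. There is a permutation of $[N]$ which fixes $[s_t]$ pointwise and maps $[s_u]\cup\Phi$ onto $[s_u+m_t-1]$ for all $u<t$. It fixes $\Lambda_Y$ and preserves sights. Hence the entropy on the right is at least $\varphi(\ell')$, and
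$$I(\Lambda_Y;G_Y\mid M_t)\le\varphi(\ell)-\varphi(\ell')+\delta.$$
Choose the $\ell_u$ independently and uniformly. Since $0\le\varphi\le b_t$, telescoping shows that $\varphi(\ell)-\varphi(\ell')$ has mean at most $m_tb_t/S_{t-1}=\delta$. So we may fix $\ell$ with
\begin{equation}\label{eq:ci}
\sum_{h(Y)\ge1}I(\Lambda_Y;G_Y\mid M_{h(Y)})\le2Q\delta.
\end{equation}

\medskip\noindent\textit{Step 3: The local colouring.}
List $\Y$ by non-decreasing height, and let $\Lambda_{\prec Y}$ consist of the families listed before $\Lambda_Y$. Expand $I(\Lambda_Y;\Lambda_{\prec Y}\mid\Lambda_{<Y})$ by the chain rule along the list. There is one term for each earlier $Y'\not\subseteq Y$. Its condition contains $M_{h(Y')}$, while $\Lambda_Y$ and the rest of the condition belong to $G_{Y'}$. So the term is at most $I(\Lambda_{Y'};G_{Y'}\mid M_{h(Y')})$, and~\eqref{eq:ci} gives
$$I(\Lambda_Y;\Lambda_{\prec Y}\mid\Lambda_{<Y})\le2Q\delta.$$

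Given a uniform $\omega\in\Omega$, simulate the families $\Lambda_Y$ along the list. Read $\omega_Y$ from $\omega$, and use a fresh random seed to draw the rest of $\Lambda_Y$ from its true conditional distribution given $\omega_Y$ and $\Lambda_{<Y}$ (arbitrarily, if this is undefined). For fixed seeds, the simulated $\Lambda_Y$ depends only on the variables in $Y$. Hence the simulated entries $(j,0)$ form a local colouring $g$.

The relative entropy of the true distribution with respect to the simulated one is
$$\sum_Y\bigl(I(\Lambda_Y;\Lambda_{\prec Y}\mid\Lambda_{<Y})+I(\omega_Y;\Lambda_{<Y})\bigr)\le3Q^2\delta=1/Q,$$
where we used~\eqref{eq:uniform}. By Jensen's inequality the simulation lands in the support of the true distribution with probability at least $2^{-1/Q}\ge1-1/Q$. When it does, $(\omega,g)$ is realised.
\end{proof}

\section{Local colourings can be made constant}\label{sec:constant}
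We now construct ranges $\Omega_w$ on which local colourings have no more power than constant ones.

\begin{defn}
A \emph{gadget} on a set $\Gamma$ of variables consists of a finite set $W$, finitely many \emph{predicates}, and a set of \emph{legal} truth assignments to the predicates. A predicate $p$ is a Boolean function on $W^{\Gamma_p}$, where $\emptyset\ne\Gamma_p\subseteq\Gamma$ is its \emph{scope}. For each legal $\theta$ there must be a probability measure $\mu_\theta$ on the tuples in $W^\Gamma$ with truth assignment $\theta$. We require that the marginal of $\mu_\theta$ on any $\Gamma'\subseteq\Gamma$ depends only on the values $\theta(p)$ with $\Gamma_p\subseteq\Gamma'$.
\end{defn}

\begin{example}
For any prescribed scopes there is a \emph{parity gadget}, in which all assignments are legal. An element of $W$ has one bit for each predicate, and $p$ is true if the $p$-bits on $\Gamma_p$ have odd sum. The measure $\mu_\theta$ is uniform on the tuples with assignment $\theta$. Its marginal on $\Gamma'$ is uniform subject to the parity conditions with scope inside $\Gamma'$.
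\end{example}

\begin{defn}
A \emph{system} consists of the following finite data.
\begin{itemize}
\item A set $V$ of variables and a list of gadgets on subsets of $V$.
\item A set $\Sigma$ of \emph{blocks}. Each block $\sigma$ gives a truth value $\sigma(p)$ to each predicate. We write $\sigma|X$ for the restriction to predicates with scope in $X$.
\item A non-empty set $\mathcal S$ of \emph{cells}, each \emph{lying in} one or more blocks, and a set $V_S\subseteq V$ for each cell $S$. Let $\X$ be the family of intersections of one or more of the $V_S$.
\item A family $\X_\sigma\subseteq\X$ for each block $\sigma$.
\end{itemize}
We require:
\begin{enumerate}[label=S\arabic*]
\item\label{S1} If $S$ lies in $\sigma$, then $V_S\in\X_\sigma$, and $\sigma|V_S$ depends only on $S$.
\item\label{S2} Each $\X_\sigma$ is closed under intersections.
\item\label{S3} If $X\in\X_\sigma\cap\X_{\sigma'}$ and $\sigma|X=\sigma'|X$, then $\X_\sigma$ and $\X_{\sigma'}$ contain the same subsets of $X$.
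\end{enumerate}
\end{defn}

List $\X$ as $X_1,\ldots,X_e$ so that each set precedes its proper subsets. For $i<e$ and each $\sigma$ with $X_i\in\X_\sigma$, take $s_i$ formal \emph{samples of step $i$ for $\sigma$}. For such a sample $u$ put $X_u=X_i$ and $\sigma_u=\sigma$. The \emph{copies} of a variable $w$ are its \emph{original} and one further copy for every sample $u$ with $w\notin X_u$. An \emph{instance} $\iota$ of a gadget chooses a copy $\iota_w$ of each of its variables $w$.

Let $t$ be a tuple of copies indexed by the scope of a predicate $p$. If $t$ does not consist of originals, let $i$ be the least step from which it has a copy. The \emph{owner} of $w\in\Gamma_p\setminus X_i$ is then $u$ if $t_w$ comes from a sample $u$ of step $i$, and it is $*$ otherwise. The \emph{$\sigma$-value} of $p$ at $t$ is defined as follows.
\begin{enumerate}[label=T\arabic*]
\item If $t$ consists of originals, it is $\sigma(p)$.
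\item If there is a single owner $u$, it is $\sigma_u(p)$.
\item If there are several owners, it is given by a \emph{tie rule}. This is a function of $p$, $X_i$ and the unlabelled partition of $\Gamma_p\setminus X_i$ by owners.
\end{enumerate}
A system with a tie rule is \emph{sound} if, whatever the numbers $s_i$, the $\sigma$-values at any instance form a legal assignment for every $\sigma$.

A \emph{record} of $w$ consists of a copy of $w$, called its \emph{index}, and of a value in $W$ for each gadget containing $w$ and each of its instances containing that index. Let $\Omega_w$ be the set of records of $w$, and $\Omega=\prod_w\Omega_w$. Given records on $\Gamma_p$, we can evaluate $p$ at every instance which agrees with their indices. The records \emph{satisfy} $p$ if all these evaluations are true. We call $\omega\in\Omega$ \emph{$\sigma$-correct} if, for every $p$, all these evaluations equal $\sigma(p)$.

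If records on $\Gamma$ satisfy some predicates of a gadget, then a single tuple in $W^\Gamma$ makes all of them true. To see this, evaluate at the instance formed by the indices.

\begin{lem}\label{lem:constant}
Consider a sound system in which chains in $\X$ have at most $d$ members. Let $Q\ge2$ be an integer bounding $|\Sigma|$, $|\mathcal S|$, $|\X|$ and $\log r$. Then the $s_i$ can be chosen so that every variable has at most $Q^{11d^d}$ copies and the following holds.

Let $g_S:\Omega\to[r]$ depend only on $V_S$, for each cell $S$. Then there is $\chi:\mathcal S\to[r]$ such that for every block $\sigma$ some $\sigma$-correct $\omega$ satisfies $g_S(\omega)=\chi(S)$ for all $S$ lying in $\sigma$.
\end{lem}
\begin{proof}
Put $K_0=1$ and $K_{h+1}=Q^{11}K_h^d$. The \emph{depth} of $X_i$ is the largest size of a chain strictly above it. If this is $h$, put $s_i=Q^8K_h^d$. By induction, sets of depth less than $h$ have fewer than $K_h$ samples in total. Also $K_d\le Q^{11d^d}$.

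\medskip\noindent\textit{Step 1: Random records.}
For a block $\sigma$ define a distribution $\mathbb P_\sigma$ as follows. Independently for each instance $\iota$ of each gadget, draw $a^\iota$ from $\mu_\theta$, where $\theta$ lists the $\sigma$-values at $\iota$. Independently choose a uniform permutation $\pi$ of the copies of each variable. Give a copy $c$ of $w$ the record with index $\pi(c)$ and with value $a^\iota_w$ at $\pi(\iota)$, for all $\iota$ containing $c$. The records of the originals are $\sigma$-correct.

Let $\phi:D\to D'$ be a bijection between sets of copies which respects variables and carries $\sigma$-values to $\sigma'$-values. Then the records of $D$ under $\mathbb P_\sigma$ are distributed as those of $D'$ under $\mathbb P_{\sigma'}$. Indeed, extend $\phi$ to a permutation of the copies of each variable. The relevant marginals of $a^\iota$ and $a^{\phi(\iota)}$ agree, distinct instances are independent, and $\pi\phi$ is uniform. We use two such maps.
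\begin{enumerate}[label=(\alph*)]
\item\label{inv:a} If $\sigma|X=\sigma'|X$, take the identity on the originals of $X$ together with all non-original copies.
\item\label{inv:b} If $u$ is a sample of step $i$ for $\sigma=\sigma'$, let $D$ consist of the originals and the copies of steps at most $i$. Exchange the originals outside $X_i$ with their copies from $u$.
\end{enumerate}
In~\ref{inv:b}, a tuple with a copy of a step before $i$ keeps its owners. For the other tuples the exchange only swaps the owners $*$ and $u$. This preserves the value, because $\sigma_u=\sigma$ and the tie rule ignores the names of owners.

\medskip\noindent\textit{Step 2: Queries.}
A \emph{query} is a sequence $q=(S;u_1,\ldots,u_l)$, $l\ge0$, of a cell and samples of increasing steps. With $Y_0=V_S$ and $Y_h=Y_{h-1}\cap X_{u_h}$, we require that $Y_{h-1}$ and $X_{u_h}$ are incomparable for all $h$. The \emph{live part} of $q$ is $Y_l$. For $w\in V_S$ the query uses the copy from the first $u_h$ with $w\notin X_{u_h}$, or the original if $w\in Y_l$. Its \emph{answer} is $g_S$ applied to the records of these copies.

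A query with live part $X_i$ has fewer than $d$ samples, all belonging to proper supersets of $X_i$. So the family $\Lambda_i$ of answers to these queries has entropy at most $Q^2K_h^d=Q^{-6}s_i$, where $h$ is the depth of $X_i$.

Let $\mathcal Q_i(\sigma)$ be the set of pairs $(q,\sigma|Y)$ such that $q$ uses only samples of steps before $i$ and has live part $Y\in\X_\sigma\cap\{X_i,\ldots,X_e\}$. Under $\mathbb P_\sigma$ the answers form a random colouring of $\mathcal Q_i(\sigma)$.

\medskip\noindent\textit{Claim:} There is a random colouring $\nu_i$ of $\bigcup_\sigma\mathcal Q_i(\sigma)$ whose restriction to each $\mathcal Q_i(\sigma)$ is within total variation distance $(e-i)Q^{-3}$ of the answers under $\mathbb P_\sigma$.
\medskip

We use downward induction. For $i=e$, two non-empty sets $\mathcal Q_e(\sigma)$ are disjoint or equal, and in the latter case the distributions agree by~\ref{inv:a}. We take their product.

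Let $i<e$ and $X=X_i$. Group the blocks with $X\in\X_\sigma$ according to $\theta=\sigma|X$, and consider one group $\Sigma_\theta$. For $\sigma\in\Sigma_\theta$ let $G_\sigma$ be the family of answers on the part of $\mathcal Q_i(\sigma)$ with live parts other than $X$. This part is contained in $\mathcal Q_{i+1}(\sigma)$.

Let $q$ be a query in this part, with live part $Y$, and let $u$ be a sample of step $i$ for $\sigma$. Put $q^u=q$ if $Y\subseteq X$, and otherwise let $q^u$ be $q$ with $u$ appended. Then $q^u$ is a query, and it is the image of $q$ under~\ref{inv:b}. Its live part is $Y\cap X\subsetneq X$. By~\ref{S2} and~\ref{S3}, the pair $(q^u,\theta|(Y\cap X))$ belongs to $\mathcal Q_{i+1}(\sigma')$ for every $\sigma'\in\Sigma_\theta$.

Let $M_t$ be the family of answers to all these $q^u$, where $\sigma$ ranges over $\Sigma_\theta$ and $u$ over the first $t$ samples of step $i$ for $\sigma$. By~\ref{inv:a}, the joint distribution of $\Lambda_i$ and all $M_t$ is the same for all blocks in $\Sigma_\theta$. Choose $t<s_i$ with
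$$H(\Lambda_i\mid M_t)-H(\Lambda_i\mid M_{t+1})\le Q^{-6}.$$
For $\sigma\in\Sigma_\theta$ apply~\ref{inv:b} to the $(t+1)$-st sample for $\sigma$. This fixes $\Lambda_i$ and $M_t$ and carries $G_\sigma$ into $M_{t+1}$. So $I(\Lambda_i;G_\sigma\mid M_t)\le Q^{-6}$ under $\mathbb P_\sigma$. By Pinsker's inequality, redrawing $\Lambda_i$ from its conditional distribution given $M_t$ moves the distribution of $(\Lambda_i,G_\sigma)$ by at most $Q^{-3}$.

This conditional distribution depends only on $\theta$; we define it arbitrarily on impossible values of $M_t$. To obtain $\nu_i$, draw $\nu_{i+1}$ and then, for each $\theta$, use this distribution to colour the pairs $(q,\theta)$ with live part $X$. The error grows by at most $Q^{-3}$. For blocks with $X\notin\X_\sigma$ we have $\mathcal Q_i(\sigma)\subseteq\mathcal Q_{i+1}(\sigma)$, and there is nothing to check. This proves the claim.

\medskip
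Since $|\Sigma|eQ^{-3}<1$, some outcome of $\nu_1$ is, for every $\sigma$, a possible outcome under $\mathbb P_\sigma$ on $\mathcal Q_1(\sigma)$. By~\ref{S1}, the query $(S)$ without samples gives the same element of $\mathcal Q_1(\sigma)$ for all $\sigma$ in which $S$ lies. Let $\chi(S)$ be its colour.
\end{proof}

\section{Ramsey witnesses of height $k+1$}\label{sec:thin}
Fix $\str A$, $\str B$, $r$ and $R$ as in Theorem~\ref{thm:main}, and note that $R\ge\max(n,r)$. We may assume that $\str A$ embeds in $\str B$, as otherwise $\str C=\str B$ works. Call a number \emph{small} if it is at most $R^{cn^{k+3}}$ for some $c$ depending only on $k$.

\subsection{Blocks and cells}
For an $n$-set $\rho\subseteq[R]$ let $\str B_\rho$ be the copy of $\str B$ on $\rho$ with the natural order. For non-empty $P\subseteq\rho$ with $|P|\le k+1$ we define a \emph{type} $\tp_\rho(P)$. If $|P|=k+1$, it is $\rho$. Otherwise it records the relations of $\str B_\rho$ on $P$, together with the structure $\cl_{\str B_\rho}(P)$ if this has at most $k$ vertices, and a dummy symbol if not.

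Suppose that each transversal subset of $U=[R]\times[N_0]$ with between $1$ and $k+1$ elements is given one of the possible types of its projection to $[R]$. (A set is \emph{transversal} if the projection is injective on it.) A transversal set is \emph{consistent}, with \emph{witness} $\rho$, if it projects into $\rho$ and all types of its subsets agree with $\tp_\rho$. A \emph{block} is a consistent $n$-set, regarded as a copy of $\str B$. A \emph{cell} is a copy of $\str A$ in a block. These notions have the following properties.
\begin{enumerate}[label=B\arabic*]
\item\label{B1} The relations which a consistent set inherits from $\str B_\rho$ do not depend on the witness $\rho$.
\item\label{B2} If a substructure of a cell is contained in a consistent set with witness $\rho$, then the projection embeds it in $\str B_\rho$.
\item\label{B3} For cells $S$ and $S'$, the closures of $S\cap S'$ in $S$ and in $S'$ have the same projection.
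\item\label{B4} A minimal inconsistent set has at least $2$ and at most $k+2$ elements.
\end{enumerate}
The first three are read off from the types. For~\ref{B4}, singletons are consistent. If $|\gamma|\ge k+3$ and all sets $\gamma\setminus\{x\}$ are consistent, then any two of them share $k+1$ elements. So they have a common witness, which is a witness for $\gamma$.

\begin{lem}\label{lem:base}
The number $N_0$ and the types can be chosen so that $|U|^n$ is small and every $r$-colouring of the cells is constant on the cells of some block.
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:local} with $\Pi=[R]$. The variables are the sets $P$ of size $1,\ldots,k+1$, and $\Omega_P$ is the set of at most $R^n$ possible types of $P$. The observers are the $k$-sets. Each of these sets is its own support. We can take $a=k+1$, $d=k+2$ and $Q=R^{3n^{k+2}}$. With $N_0=Q^{(17a)^d}$, the number $|U|^n$ is small.

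Suppose that every table has a colouring of its cells with no monochromatic block. Extend it to all transversal $k$-sets to obtain $f^\tau$. A uniform $\omega$ agrees with $\tp_\rho$ with probability at least $R^{-n^{k+2}}$. Conditioned on this, $(\omega,g)$ is not realised with probability less than $R^{-n}$. Summing over $\rho$, we find one $g$ such that every $\rho$ has a realised pair $(\omega,g)$ with $\omega$ agreeing with $\tp_\rho$.

If a $k$-set $S$ is a copy of $\str A$ in $\str B_\rho$, then the types of its subsets do not depend on $\rho$. Colour $S$ by the value of $g_S$ on these types, and colour the other $k$-sets arbitrarily. There is a homogeneous $n$-set $\rho$. Its realised pair gives a table with a monochromatic block, a contradiction.
\end{proof}

\subsection{Two gadgets}
Fix types as in Lemma~\ref{lem:base}. We turn the blocks and cells into a system. Each variable will have an \emph{address}, a subset of $U$ with at most $k+1$ elements, and $V_S$ consists of the variables whose address meets $S$.

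\paragraph{Closure gadgets.}
For each cell $S$ take a variable $(S,T')$ for every proper substructure $T'$ of $S$, including the empty one. Its address is $S\setminus T'$. On these variables take the parity gadget with a predicate $T$ for every non-empty substructure $T$ of $S$, with scope $\{(S,T'):T\not\subseteq T'\}$. A block $\sigma$ makes $T$ true if and only if $T\subseteq\sigma$. The tie rule is always false.

\paragraph{Consistency gadgets.}
For each minimal inconsistent set $\gamma$ take a new variable for every edge of the complete graph on $\gamma$, with this edge as its address. There is a predicate $J$ for every $\emptyset\ne J\subsetneq\gamma$. Its scope is the set $\partial J$ of edges leaving $J$, and $\sigma$ makes it true if and only if $J\subseteq\sigma$. An assignment is legal if it satisfies
\begin{equation}\label{eq:legal}
\text{if disjoint $J_1,J_2$ are true, then $J_1\cup J_2\ne\gamma$ and $J_1\cup J_2$ is true.}
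\end{equation}

\begin{lem}\label{lem:gadget}
There is such a gadget, with $|W|$ bounded in terms of $k$, in which no tuple makes all the predicates $\{x\}$, $x\in\gamma$, true.
\end{lem}
\begin{proof}
Consider finite structures whose points are sorted by the edges on $\gamma$ (using unary relations), with a relation $J$ on sorted tuples indexed by $\partial J$. Require~\eqref{eq:legal} on every sorted tuple indexed by $\partial J_1\cup\partial J_2$. We claim that these form an amalgamation class.

To amalgamate $\str D_1$ and $\str D_2$ over $\str D_0$, take their union. Put a tuple in $J$ if there is a partition $J=J_1\cup J_2$ and an extension of the tuple which satisfies $J_1$ in $\str D_1$ and $J_2$ in $\str D_2$. An empty part imposes no condition. The extension only adds edges inside $J$. So witnesses for disjoint $J$ and $J'$ combine, by~\eqref{eq:legal} in each $\str D_i$, to a witness for $J\cup J'$. This union is not $\gamma$, since otherwise two complementary sets would hold on one tuple of $\str D_0$. Finally, suppose that the tuple on $\partial J$ lies in $\str D_1$. Then the tuple on $\partial J_2\subseteq\partial J\cup\partial J_1$ lies in $\str D_0$, so $J$ already held in $\str D_1$. The same applies to $\str D_2$, and the claim follows.

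Each legal $\theta$ is a member of the class with one point of each sort. Let $\str D$ be a finite substructure of the Fra\"\i ss\'e limit containing a copy of each of them. Let $\str F$ have one point for each edge and just the relations $\{x\}$. By~\eqref{eq:legal}, $\str F$ has no homomorphism to the limit. Let $W$ be the finite structure given by Theorem~\ref{thm:HL}; it depends only on $|\gamma|\le k+2$. Let $\mu_\theta$ be the distribution of the image of the copy of $\theta$ under a uniform automorphism of $W$. If $\theta$ and $\theta'$ agree inside $\Gamma'$, then an automorphism of $W$ carries the $\Gamma'$-part of one copy to that of the other. So the marginals agree.
\end{proof}

For $X\subseteq V$ let $G_X^\gamma$ be the graph on $\gamma$ formed by the edges whose variables are not in $X$. We put $X\in\X$ into $\X_\sigma$ if, for every $\gamma$, one component of $G^\gamma_X$ contains all its edges and all of the non-empty set $\gamma\setminus\sigma$. The tie rule makes $J$ true if and only if any two edges of $\partial J\setminus X$ which leave the same component of $G^\gamma_X[J]$ have the same owner.

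\begin{lem}\label{lem:system}
This is a sound system. The length of chains in $\X$ is bounded in terms of $k$, and $|\X|$ is small.
\end{lem}
\begin{proof}
\emph{Condition~\ref{S1}.} Let $S\subseteq\sigma$. The edges of $G^\gamma_{V_S}$ form the complete graph on $\gamma\setminus S\supseteq\gamma\setminus\sigma$, so $V_S\in\X_\sigma$. If $\partial J\subseteq V_S$, then either $J\subseteq S$ and $J$ is true, or $\gamma\setminus J\subseteq S$ and $J$ is false.

Let $T$ be a predicate of the closure gadget of $S'$ with scope in $V_S$, and let $T'$ be the closure of $S\cap S'$ in $S'$. Either $T'=S'$ or $(S',T')\notin V_S$, and in both cases $T\subseteq T'$. By~\ref{B3}, the projection of $T$ is contained in that of $S$. Since $\sigma$ is transversal, $T\subseteq\sigma$ if and only if $T\subseteq S$.

\emph{Conditions~\ref{S2} and~\ref{S3}.} The graph $G^\gamma_{X\cap X'}$ is the union of $G^\gamma_X$ and $G^\gamma_{X'}$, whose distinguished components both contain $\gamma\setminus\sigma$. This gives~\ref{S2}. For~\ref{S3}, let $X'\subseteq X$ with $X'\in\X_{\sigma'}$. If $G^\gamma_X$ has an edge, then its non-trivial component contains $\gamma\setminus\sigma$ and is contained in that of $G^\gamma_{X'}$. If it has no edge, then $\sigma|X=\sigma'|X$ gives $\gamma\setminus\sigma=\gamma\setminus\sigma'$. So $X'\in\X_\sigma$.

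\emph{Soundness.} Only consistency gadgets need attention. Let disjoint $J_1,J_2$ have true $\sigma$-values at an instance, and put $J=J_1\cup J_2$. If all copies on $\partial J_1\cup\partial J_2$ are originals, then $J\subseteq\sigma$ and~\eqref{eq:legal} holds.

Otherwise take a sample $u$ of least step occurring there. Put $X=X_u$ and $G=G_X^\gamma$, and let $\gamma'$ be the non-trivial component of $G$. Owners refer to the step of $u$. We label the vertices of $J\cap\gamma'$. If $\partial J_i$ has no copy of this step, label $J_i\cap\gamma'$ by $*$. Otherwise $\gamma'\not\subseteq J_i$, so each component of $G[J_i\cap\gamma']$ is left by some edges of $G$. As $J_i$ is true, these have a common owner, which we use as the label. Vertices of $J$ adjacent in $G$ now have equal labels, and the label $u$ occurs.

Suppose that another label occurs. Then $\gamma'\not\subseteq J$ by connectivity, so $J\ne\gamma$ and every component of $G[J\cap\gamma']$ is left by an edge of $G$. Hence every label is an owner on $\partial J\setminus X$, and the tie rule makes $J$ true.

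Suppose that $u$ is the only label. If $J_i$ meets $\gamma'$, then $u$ is the single owner on $\partial J_i\setminus X$, so $J_i\subseteq\sigma_u$. If it does not, then $J_i\subseteq\sigma_u$ because $X\in\X_{\sigma_u}$. Thus $J\subseteq\sigma_u$, and so $\gamma'\not\subseteq J$. Now $\partial J\setminus X$ is non-empty with the single owner $u$, and $J$ is true.

\emph{Chains.} Given a chain $Y_1\supsetneq\cdots\supsetneq Y_{l+1}$ in $\X$, choose $w_i\in Y_i$ and cells $S_i$ with $Y_{i+1}\subseteq V_{S_i}$ and $w_i\notin V_{S_i}$. The address of $w_i$ misses $S_i$ and meets all earlier $S_h$. So the $S_i$ are distinct. They contain no sunflower with $k+3$ members, since the address belonging to its last member would meet $k+2$ disjoint petals. By the sunflower lemma~\cite{ER}, $l\le k!(k+2)^k$. It follows that each member of $\X$ is an intersection of boundedly many $V_S$, so $|\X|$ is small.
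\end{proof}

\subsection{Proof of Theorem~\ref{thm:thin}}
In the next statement each vertex $v$ carries a partial function $y_v$ from $\Pi$ to $[N]$, viewed as a set of pairs. We say that $v$ \emph{agrees} with a point $z\in[N]^\Pi$ if $y_v\subseteq z$.

\begin{prop}\label{prop:grid}
There are $\Pi$ and $N$ with $|\Pi|$ and $\log N$ small, a set $Z\subseteq[N]^\Pi$, and an ordered $L$-structure $\str C_0$ with such partial functions, for which the following hold.
\begin{enumerate}[label=C\arabic*]
\item\label{C1} Every active tuple agrees with some point. If $v\in F(t)$, then $y_v\subseteq\bigcup_{u\in t}y_u$.
\item\label{C2} For $z\in Z$ the vertices agreeing with $z$ form a copy $\str B^z$ of $\str B$, and these copies cover $\str C_0$. For any other $z$ they form a substructure isomorphic to a thinning of $\str B$.
\item\label{C3} Every $r$-colouring of the copies of $\str A$ is constant inside some $\str B^z$.
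\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:constant} to the system above. The gadgets have bounded size, so the number of instances and $\log|\Omega|$ are small.

A \emph{direction} is a triple $j=(S_j,\iota,a)$, where $S_j$ is a cell, $\iota$ is an instance of its closure gadget, and $a$ is a tuple of values making all predicates of this gadget true. Let $\Pi$ be the set of directions; its size is small. Given $\omega\in\Omega$, a variable $w$ of this gadget \emph{matches} $j$ if its record has index $\iota_w$ and has value $a_w$ at $\iota$. Put
$$\Bl(j,\omega)=S_j\cap\bigcap\{T':(S_j,T')\text{ does not match }j\}.$$
This is a substructure of $S_j$, and we call its elements \emph{blank} for $j$.

If $T=\Bl(j,\omega)$ is non-empty, then all variables in the scope of $T$ match $j$, so $T$ evaluates to true at $\iota$. By~\ref{B2} we get:
\begin{equation}\label{eq:blank}
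\text{if $\omega$ is $\sigma$-correct, then $\Bl(j,\omega)$ is a substructure of $\sigma$.}
\end{equation}

Call $x\in U$ \emph{present} under $\omega$ if $\omega$ satisfies the predicate $\{x\}$ in every consistency gadget with $x\in\gamma$. By Lemma~\ref{lem:gadget}, the present elements form a consistent set. If $\omega$ is $\sigma$-correct, then all elements of $\sigma$ are present. Whether $x$ is present, and for which directions it is blank, depends only on the variables whose address contains $x$.

Give a variable $w$ the support $\{j:w\notin V_{S_j}\}$. Let the directions also be observers, with $I_j=\Pi\setminus\{j\}$. Then $V(I_j)=V_{S_j}$ and $\Y\subseteq\X\cup\{V\}$. So Lemma~\ref{lem:local} applies with $a=|\Pi|$, with $d$ bounded in terms of $k$, and with some $Q>|\Omega|$ whose logarithm is small. For the resulting $N$, the number $\log N$ is small.

\medskip\noindent\textit{The structure of a table.}
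Fix a table $\tau$. For $x\in U$ and a point $z$ put $v(x,z)=(x,y)$, where $y$ is the restriction of $z$ to the directions for which $x$ is not blank under $\tau(z)$. This $y$ is the partial function of the vertex. Let $Z$ consist of the points $z$ for which $\tau(z)$ is correct for some block. For $z\in Z$ fix such a block $\sigma_z$, and let $\str B^z$ be its copy on $\{v(x,z):x\in\sigma_z\}$. The vertex set of $\str C_0$ is the union of these copies.

Let $z'\in Z$ and let $z\ne z'$ be any point. The vertices of $\str B^{z'}$ agreeing with $z$ are those over
$$T(z',z)=\bigcap\{\Bl(j,\tau(z')):z_j\ne z'_j\}.$$
By~\eqref{eq:blank}, this is a substructure of $\sigma_{z'}$ and of each $S_j$ with $z_j\ne z'_j$. Let $x\in T(z',z)$. A variable whose address contains $x$ has no such $j$ in its support, so it has the same record at $z$ and at $z'$. Therefore $x$ is present under $\tau(z)$, it is blank for the same directions, and $v(x,z')=v(x,z)$.

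It follows that the vertices agreeing with any point project injectively onto a consistent set. If also $z\in Z$, then $T(z',z)$ is a substructure of $\sigma_z$ by~\eqref{eq:blank}. So the vertices agreeing with $z$ are exactly those of $\str B^z$, and $\str B^z$ and $\str B^{z'}$ meet in a common substructure.

We may therefore define the functions of $\str C_0$ to be those of $\str B^z$ on tuples inside some $\str B^z$, and empty elsewhere. A tuple agreeing with some point receives the relations of its projection, which are well defined by~\ref{B1}. Other tuples are in no relation. Order $\str C_0$ so that the projection to $[R]$ is monotone.

Every $\str B^z$ is now a substructure, and~\ref{C1} follows from~\eqref{eq:blank}. For $z\notin Z$, let $\rho$ be a witness for the projection of the vertices agreeing with $z$. By~\ref{B2}, these vertices form a copy of the thinning of $\str B_\rho$ to the projections of the $T(z',z)$, $z'\in Z$. This gives~\ref{C2}.

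\medskip\noindent\textit{Choice of the table.}
Suppose that~\ref{C3} fails for every $\tau$, and fix a bad colouring for each. Let $f^\tau_j(z)$ be the colour of $\{v(x,z):x\in S_j\}$ if this is a copy of $\str A$ in $\str C_0$ and $\Bl(j,\tau(z))=S_j$. Otherwise put $f^\tau_j(z)=0$. This does not depend on $z_j$, because the records in $V_{S_j}$ do not and blank vertices omit $z_j$. Since $Q>|\Omega|$, Lemma~\ref{lem:local} gives a local colouring $g$ such that $(\omega,g)$ is realised for all $\omega$.

For a cell $S$ let $j(S,\omega)=(S,\iota,a)$, where $\iota$ lists the indices of $\omega$ on the closure gadget of $S$ and $a$ lists the values at $\iota$. Put $g_S(\omega)=g_{j(S,\omega)}(\omega)$ if this triple is a direction, and $g_S(\omega)=0$ otherwise. Then $g_S$ depends only on $V_S$. By Lemmas~\ref{lem:constant} and~\ref{lem:base}, there are a block $\sigma$ and a $\sigma$-correct $\omega$ such that $g_S(\omega)$ is the same for all cells $S\subseteq\sigma$.

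Let $\tau$ and $z$ realise $(\omega,g)$. Then $z\in Z$. The blocks $\sigma_z$ and $\sigma$ contain the same cells, since $\omega$ is correct for both. For each such cell $S$, the triple $j=j(S,\omega)$ is a direction with $\Bl(j,\omega)=S$. So the copy of $S$ in $\str B^z$ has colour $f^\tau_j(z)=g_S(\omega)$. Thus $\str B^z$ is monochromatic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Take $\str C=\str C_0$, which has at most $nN^{|\Pi|}$ vertices. By Lemma~\ref{lem:marks} and~\ref{C1}, no irreducible substructure has two different values in one direction, so it agrees with a point. By~\ref{C2} it embeds in $\str B$ or in a thinning of $\str B$. Hence $\str C\in\vec\K$, and $\str C$ is a Ramsey witness by~\ref{C3}.
\end{proof}

\section{All free amalgamation classes have bounded height}\label{sec:general}
It remains to remove those irreducible substructures of $\str C_0$ which agree with no point of $Z$. Lemma~\ref{lem:marks} suggests that we do so by conditions on pairs.

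\begin{lem}\label{lem:clique}
Let $|\gamma|=m\ge2$. There is a gadget on $\gamma$ with one predicate for each pair, having this pair as its scope, such that every assignment except the all-true one is legal and no tuple makes all pairs true. Moreover $\log|W|\le2^{O(m^3)}$.
\end{lem}
\begin{proof}
Take the parity gadget for these scopes, with value set $W_0$. Let $\Theta\subseteq W_0^\gamma$ consist of the tuples making all pairs true, and put $W=W_0\times[m-1]^\Theta$. The pair $\{w,w'\}$ is true on values $(b,h)$ and $(b',h')$ if it is true on $b,b'$, and $h(\kappa)\ne h'(\kappa)$ for all $\kappa\in\Theta$ with $\kappa_w=b$ and $\kappa_{w'}=b'$. A tuple making all pairs true would give $m$ distinct elements of $[m-1]$.

To define $\mu_\theta$, draw the first components $b_w$ as in the parity gadget. For each $\kappa\in\Theta$ at most $m-1$ variables have $b_w=\kappa_w$. Independently for each $\kappa$, give these variables uniformly random distinct values $h_w(\kappa)$, and give the others the value $0$. The truth assignment is $\theta$. A restriction of a uniform injection is a uniform injection, so the marginals are as required.
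\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\str C_0$ from Proposition~\ref{prop:grid}, and define a new system. Its set of variables is $V=\bigcup Z\subseteq\Pi\times[N]$. Its blocks are the points $z\in Z$, viewed as subsets of $V$. The cells lying in $z$ are the copies $S$ of $\str A$ in $\str B^z$, and $V_S=\bigcup_{v\in S}y_v$.

On each minimal set $\gamma\subseteq V$ contained in no block, take the gadget of Lemma~\ref{lem:clique}. Note that $2\le|\gamma|\le|\Pi|+1$. A block makes a pair true if and only if it contains the pair. The tie rule is always false, and $\X_z=\{X\in\X:X\subseteq z\}$. Conditions~\ref{S1}--\ref{S3} are immediate.

For soundness we need a false pair at every instance. If the instance consists of originals, there is one because $\gamma$ lies in no block. Otherwise let $u$ be a sample of least step in it, occurring at a variable $w$. Choose $w'\in\gamma\setminus\sigma_u$ and a pair containing both $w$ and $w'$. This pair has several owners or the single owner $u$, and it is false in both cases.

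Chains in $\X$ have at most $d=|\Pi|+1$ members, and $|\X|\le(N+1)^{|\Pi|}$. So Lemma~\ref{lem:constant} applies with $\log Q$ small. There is then a small $s$ such that the number of copies, the number of instances and every $\log|\Omega_w|$ are at most $\tw_3(s)$.

A \emph{clique} is an assignment of records to some of the variables which satisfies every predicate whose scope lies in its domain. This is a condition on pairs. By Lemma~\ref{lem:clique}, the domain of a clique contains no $\gamma$, so it is contained in a block.

The vertices of $\str C$ are the pairs $(v,\alpha)$, where $v\in C_0$ and $\alpha$ is a clique with domain $y_v$. Thus $|C|\le|C_0|\tw_4(s)^{|\Pi|}$, which is within the required bound. Call a tuple \emph{coherent} if the union $\alpha$ of its cliques is a clique. A coherent tuple with projection $t$ to $\str C_0$ receives the relations of $t$ and the function values
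$$\{(v,\alpha|_{y_v}):v\in F(t)\},$$
which make sense by~\ref{C1}. Other tuples are not active. Order $\str C$ so that the projection is monotone.

If $T$ is a substructure of $\str C_0$ and a clique $\alpha$ is defined on all $y_v$ with $v\in T$, then the \emph{lift} $\{(v,\alpha|_{y_v}):v\in T\}$ is a substructure of $\str C$ isomorphic to $T$.

Let $\str E$ be an irreducible substructure of $\str C$. Apply Lemma~\ref{lem:marks}, using the pairs $(w,\alpha(w))$ as the marks of $(v,\alpha)$. Any two marks in $\str E$ belong to a common clique, so together they form a clique $\alpha$. Its domain is contained in some $z\in Z$. By~\ref{C1} and~\ref{C2}, the vertices $v$ with $y_v$ inside this domain form a substructure of $\str B^z$, and $\str E$ lies in its lift. Thus $\str E$ embeds in $\str B$, and $\str C\in\vec\K$.

Finally, colour the copies of $\str A$ in $\str C$. Let $g_S(\omega)$ be the colour of the lift of $S$ along $\omega|_{V_S}$ if this is a clique, and $0$ otherwise. By Lemma~\ref{lem:constant} and~\ref{C3}, there are $z\in Z$ and a $z$-correct $\omega$ such that $g_S(\omega)$ is the same for all $S$ lying in $z$. Then $\omega|_z$ is a clique, and the lift of $\str B^z$ along it is monochromatic.
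\end{proof}

\section{Functions cost one exponential}\label{sec:lower}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L$ consist of one function $F$ of arity $k+1$. Let $\str B$ have $n$ vertices, with $F(t)=B$ if the entries of $t$ are distinct and $F(t)=\emptyset$ otherwise. Its proper substructures are the sets of at most $k$ vertices. Let $\str A$ be one with $k$ vertices. Let $\K$ consist of the finite structures whose irreducible substructures all embed in $\str B$. This is a free amalgamation class, since an irreducible substructure of a free amalgam lies in one of its two sides.

The closure of an active tuple is irreducible. So a member of $\K$ is determined by its copies of $\str B$, which we call \emph{edges}, and two edges share at most $k$ vertices.

We check that $\K$ is closed under thinning. Let $\str E$ be an irreducible substructure of a thinning of $\str C\in\K$. Then $\cl_{\str C}(E)$ is irreducible, as a decomposition of it would restrict to one of $\str E$. So it embeds in $\str B$. Either $\str E$ is a whole edge, or it has no active tuple and hence at most one vertex. In both cases $\str E$ embeds in $\str B$.

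Now let $\str C\in\vec\K$. We build a binary tree whose nodes are pairs $(\str D,\mathcal E)$, where $\str D$ is a substructure and $\mathcal E$ is a set of edges inside it. The root is $\str C$ with all its edges. A node with irreducible $\str D$ is a leaf. Otherwise write $\str D$ as the free amalgam of proper substructures $\str D_1$ and $\str D_2$. Each edge of $\str D$ lies in one of them, so we can name them so that at most half of $\mathcal E$ is not contained in $\str D_1$. The \emph{heavy} child is $\str D_1$ with the members of $\mathcal E$ inside it. The \emph{light} child is $\str D_2$ with the remaining members.

The \emph{path} of a set $P\subseteq C$ starts at the root. It takes the heavy step if $P\subseteq D_1$, otherwise takes the light step if $P\subseteq D_2$, and otherwise stops. There are at most $|C|^{k+1}$ edges. So the path of an edge reaches a leaf after at most $l=\lfloor(k+1)\log|C|\rfloor$ light steps.

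For $x\in P$ let $\lambda_P(x)$ be the least $i$ such that $x\in D_1$ at the $i$-th light step of this path. If there is no such $i$ and the path reaches a leaf $\str D$, let $\lambda_P(x)$ be $l$ plus the position of $x$ in $\str D$. For an edge $e$, the values of $\lambda_e$ lie in $\{1,\ldots,l+n\}$.

Fix an edge $e$. If $x\in e$ receives its value at a light step, draw an arc from $x$ to every other vertex of $e\cap D_1$ at that step. This set is a proper substructure of $e$, so out-degrees are at most $k-1$. The underlying graph is therefore $(2k-1)$-colourable, and it has an independent set $e'$ of size $n'=\lceil n/(2k-1)\rceil$. The map $\lambda_e$ is injective on $e'$.

We claim that $\lambda_S=\lambda_e|_S$ for every $k$-subset $S$ of $e'$. The path of $S$ can leave that of $e$ only at a light step of $e$ with $S\subseteq D_1$. Every vertex of $S$ receives its value at or before such a step. None receives it at this step, because $k\ge2$ and $S$ is independent. So all values were assigned while the two paths coincided, which proves the claim.

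Suppose that $l+n<R_k(n';r)$. Take an $r$-colouring of the $k$-subsets of $\{1,\ldots,l+n\}$ with no homogeneous $n'$-set. Give a $k$-set $S\subseteq C$ the colour of $\lambda_S(S)$ whenever this is such a subset, and any colour otherwise. By the claim no edge is monochromatic. Hence every Ramsey witness satisfies $l+n\ge R_k(n';r)$.
\end{proof}

\section{Applications}\label{sec:applications}
Theorem~\ref{thm:thin} gives witnesses of size $\tw_{k+1}(n^{O(1)})$, for fixed $k,r\ge2$, in each of the following cases.

\subsection{Steiner systems}
Following~\cite{EHN}, represent a partial Steiner system, in which every $t$-set lies in at most one hyperedge, by the function sending $t$ distinct vertices to the hyperedge through them. Substructures are the strongly induced subsystems. A thinning keeps or deletes each hyperedge as a whole, so the class is closed under thinning. This bounds the witnesses in the Ramsey theorem of Bhat, Ne\v set\v ril, R\"odl and Reiher~\cite{BNRR}.

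\subsection{Forbidden monomorphisms}
A thinning of $\str B$ has an injective homomorphism to $\str B$, in the sense of~\cite{EHN}. So the bound applies to every class defined by forbidding injective homomorphisms from a family of irreducible structures, finite or not. The empty family gives the Ramsey theorem for all finite ordered structures with functions~\cite{HN}.

\subsection{Unary functions}
If all functions are unary, then every thinning is a substructure. So the bound applies to all free amalgamation classes in such languages. These include the classes used in~\cite{EHN} for orientations of bounded out-degree and for bowtie-free graphs.

\section{Concluding remarks}
\paragraph{1.} For arbitrary free amalgamation classes the optimal height lies between $k+1$ and $k+3$, and we leave its exact value open. Both extra exponentials arise in Section~\ref{sec:general}, where the chains in $\X$ no longer have bounded length.

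\paragraph{2.} Theorems~\ref{thm:main}--\ref{thm:lower} are stated in terms of classical Ramsey numbers and hold for every $r\ge2$. The assumption $r\ge4$ is needed only to turn Theorem~\ref{thm:lower} into an explicit tower.

\end{document}
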